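\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Unstable Floquet Spectrum for a\\ Generalized Korteweg--de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bronski--Johnson index detects instability of a periodic wave of the
generalized KdV equation at Floquet exponents near zero. We describe the
instability at every exponent, for arbitrary nonlinearity and amplitude.
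If the wave satisfies the action criterion for co-periodic stability, then
there is a threshold $\kappa_*$ such that the exponent $\kappa\in(0,2\pi)$
carries exactly
$\mathbf 1_{\{\kappa<\kappa_*\}}+\mathbf 1_{\{2\pi-\kappa<\kappa_*\}}$
unstable eigenvalues. If moreover some nonzero exponent is stable, the
spectrum off the imaginary axis is either empty or a single figure eight
through the origin.

The unstable exponents also form an interval about zero for every wave whose
period is nondecreasing in the energy. We show by an example with polynomial
nonlinearity that this fails for general waves. The proofs reduce the
linearized problem to a cubic string, whose eigenfunctions of nonpositive
energy turn out to have no nodes.
\end{abstract}

\tableofcontents

\section{Introduction and Preliminaries}

This paper concerns $T$-periodic steady states $u$ of the generalized KdV
equation in a frame moving with speed $c$,
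\begin{equation}\label{gkdv}
u_t=u_{xxx}+f(u)_x-cu_x,\qquad f\in C^2(\RM),
\end{equation}
and the associated eigenvalue problems
\begin{equation}\label{evp}
\partial_x\cL v=\mu v,\qquad v(x+T)=e^{i\kappa}v(x),\qquad
\cL=-\partial_x^2-f'(u)+c .
\end{equation}
Let $N(\kappa)$ be the number of eigenvalues with $\Re\mu>0$, counted with
algebraic multiplicity. Bronski and Johnson \cite{BJ} found an index $\Delta$
whose sign generically decides whether eigenvalues leave the imaginary axis
near $(\mu,\kappa)=(0,0)$. Their theorem is local. It does not say whether an
unstable eigenvalue returns to the axis as $\kappa$ grows, whether it can then
leave again, or whether other instabilities appear.

We answer these questions for waves of any amplitude. Our basic hypothesis
concerns the classical action $K(a,E,c)$ of the profile:
\begin{equation}\tag{S}\label{S}
\text{the Hessian of $K$ has exactly one negative eigenvalue.}
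\end{equation}
Up to nondegeneracy conditions, which we do not need, this is the standard
criterion for orbital stability under $T$-periodic perturbations
\cite{BJK,BMR}. Under \eqref{S} we prove that there is $\kappa_*\in[0,2\pi]$
with
\begin{equation}\label{count}
N(\kappa)=\mathbf 1_{\{\kappa<\kappa_*\}}+\mathbf 1_{\{2\pi-\kappa<\kappa_*\}}
\qquad(0<\kappa<2\pi),
\end{equation}
and that $\kappa_*>0$ exactly when $\Delta<0$ (Theorem \ref{main}). If
$0<\kappa_*\le\pi$, and more generally whenever $\Delta<0$ and the quadratic
Taylor coefficient of the trace of the monodromy is positive, the spectrum off
the imaginary axis is one figure eight (Theorem \ref{eight}). In particular
there are no isolated bubbles of instability.

It follows that instability at one exponent $\kappa\in(0,\pi]$ forces
instability at all smaller positive exponents, and that there is a sharp
threshold in $n$ for instability under $nT$-periodic perturbations. These two
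conclusions also hold without \eqref{S} if $T_E\ge0$ (Corollary \ref{sub}).
One would like them to hold for all waves. Theorem \ref{example} shows that
they do not: there is a wave that is unstable at $\kappa=\pi$ and stable at a
smaller positive exponent.

Global descriptions of the unstable spectrum have been obtained in two
settings. For the integrable nonlinearities the spectrum can be computed from
the Lax pair; see Bottman and Deconinck \cite{BD}, Deconinck and Nivala
\cite{DN}, and Cui and Pelinovsky \cite{CP}. For small waves, stability was
decided by H\v{a}r\v{a}gu\c{s} and Kapitula \cite{HK} and by Audiard, Rodrigues
and Sun \cite{ARS}. The figure eight for small waves of KdV type equations was
established by Maspero and Radakovic \cite{MR}, following the work of Berti,
Maspero and Ventura \cite{BMV} on water waves; see also Kaushik and Deconinck
\cite{KD}. These are the results closest to ours. For general waves, index
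theorems \cite{HK,BJK} count unstable eigenvalues together with imaginary
eigenvalues of negative Krein signature, but do not separate the two. Bronski,
Hur and Marangell \cite{BHM} give a pointwise test for bifurcation from the
imaginary axis in terms of the monodromy. Finally, it was proposed in
\cite{BJK} that a wave is unstable if and only if $\Delta<0$. This corresponds
to the endpoint $\kappa_*=0$ of \eqref{count}; our main interest is in what
happens when $\kappa_*>0$.

In Section 2 we turn \eqref{evp} into an equation of the form $y'''=\mu my$.
This is the cubic string, known from the Degasperis--Procesi equation
\cite{LS}. Section 3 contains the main step, which shows that eigenfunctions of
nonpositive energy are positive in these variables. The spectrum is described in
Section 4, and the counterexample is built in Section 5.

\subsection{Preliminaries}

The profile satisfies $u_x^2=R(u):=2E+2au+cu^2-2F(u)$, where $F'=f$. As in
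\cite{BJ}, it oscillates between simple zeros $u_-<u_+$ of $R$, and
$u(0)=u_-$. The action $K=2\int_{u_-}^{u_+}\sqrt R\,du$ satisfies $K_E=T$,
$K_a=M$ and $K_c=P/2$, where $M$ and $P$ are the integrals of $u$ and $u^2$
over a period. With braces denoting Jacobian determinants, put
\[
I=\tfrac12\{T,P\}_{E,c}+\{M,P\}_{a,E},\qquad
J=\tfrac14\{T,M,P\}_{a,E,c},\qquad \Delta=4(I^3-27J^2).
\]
We use the following results of \cite[Proposition 1, Theorems 2 and 3]{BJ}.
The spectrum of $\partial_x\cL$ on $L^2(\RM)$ contains $i\RM$. The eigenvalues
of \eqref{evp} are the zeros of $D(\cdot,e^{i\kappa})$, where
\begin{equation}\label{evans}
\begin{gathered}
D(\mu,\lambda)=-\lambda^3+\alpha(\mu)\lambda^2-\alpha(-\mu)\lambda+1,\\
\alpha(\mu)=3+I\mu^2-J\mu^3+O(\mu^4),
\end{gathered}
\end{equation}
and $\alpha$ is the trace of the monodromy. If $J\ne0$ and $\Delta<0$, then
$N(\kappa)>0$ for small $\kappa>0$. Recall also that $\alpha$ is entire of order
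$1/3$, and that the eigenvalues are symmetric under
$(\kappa,\mu)\mapsto(\kappa,-\bar\mu)$ and
$(\kappa,\mu)\mapsto(2\pi-\kappa,\bar\mu)$.

Let $0<\kappa<2\pi$, and let $H^k_\kappa$ be the space of $H^k_{\rm loc}$
functions obeying the condition in \eqref{evp}. The \emph{energy} is the form
$\langle\cL v,v\rangle$, with the integral taken over one period. For an
imaginary eigenvalue $\mu$, let $k(\mu)$ be the number of negative squares of
the energy on its generalized eigenspace, and set
\[
\nu(\kappa)=\sum_{\omega>0}k(i\omega).
\]
Call an eigenvalue \emph{exceptional} if $\Re\mu\neq0$ or $k(\mu)>0$. The next
lemma is a form of the index theorem of \cite{HK}.

\begin{lem}\label{index}
For $0<\kappa<2\pi$ we have $N(\kappa)+\nu(\kappa)+\nu(2\pi-\kappa)=2$. There is
a two-dimensional invariant subspace $\cN$ of nonpositive energy whose
eigenvalues are the unstable ones, together with each imaginary $\mu$ repeated
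$k(\mu)$ times. As $\kappa'\to\kappa$, the exceptional eigenvalues for $\kappa'$
approach the set of those for $\kappa$.
\end{lem}

\begin{proof}
Since $\cL u_x=0$ and $u_x$ has two zeros per period, $0$ is the second or third
periodic eigenvalue of $\cL$. By the band structure of Hill's equation, $\cL$ is
invertible on $H^2_\kappa$ and has exactly two negative eigenvalues there. The
operator $(-i\partial_x\cL)^{-1}$ on $H^1_\kappa$ is compact, injective, and
symmetric for the energy.

Pontryagin's theorem \cite[Chapter IX]{Bog} says that a bounded symmetric
operator in a Pontryagin space with $k$ negative squares has a $k$-dimensional
nonpositive invariant subspace. Hence finitely many generalized eigenspaces
carry both negative squares, and their orthogonal complement is positive
definite. The generalized eigenspaces with $\Re\mu>0$ span a neutral subspace,
dual to the one for $\Re\mu<0$, and these two contribute $N(\kappa)$ negative
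squares. This gives the count. Applying Pontryagin's theorem within each
imaginary generalized eigenspace gives $\cN$. Finally, the spectral subspace of
the exceptional eigenvalues varies continuously with $\kappa$, so it continues
to carry both negative squares.
\end{proof}

In particular $k(\mu)>0$ if and only if $\mu$ has an eigenfunction of
nonpositive energy.

\begin{lem}\label{Ineg}
If $I\le0$, then $N(\kappa)\ge1$ for all $\kappa\in(0,2\pi)$.
\end{lem}

\begin{proof}
By \eqref{evans},
$D(\mu,e^{i\kappa})/D(0,e^{i\kappa})=1+I\mu^2/(4\sin^2\frac\kappa2)+O(\mu^3)$.
This function has zeros $\mu_j$, by Lemma \ref{index}, and Hadamard's
factorization gives $\sum\mu_j^{-2}=-I/(2\sin^2\frac\kappa2)\ge0$. So they
cannot all be imaginary.
\end{proof}

\section{Reduction to a Cubic String}

\subsection{The Integral Operator}

Let $dm=R(w)^{-3/2}\,dw$ on $(u_-,u_+)$. \emph{All integrals against $dm$ are
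Hadamard finite parts}: we delete $\varepsilon$-neighborhoods of the endpoints,
discard the multiples of $\varepsilon^{-1/2}$, and let $\varepsilon\to0$. This
defines a bounded functional on Lipschitz functions. For an integrand vanishing
at the endpoints it is an ordinary integral against a positive density. One
integration by parts in each variable shows that Fubini's theorem holds for the
kernels $(u-w)_+^2g(u)h(w)$ with $g,h$ Lipschitz.

Let $\cX$ be the space of pairs $X=(\phi,\psi)$ of Lipschitz functions on
$[u_-,u_+]$ with $\phi(u_-)=\psi(u_+)=0$. For real $\gamma$ we always write
\[
p=\psi+\gamma\phi,\qquad r=\phi+\gamma\psi ,
\]
and we define
\begin{align*}
\cG_\gamma X&=\Big(-\frac12\int_{u_-}^u(u-w)^2p\,dm,\
 -\frac12\int_u^{u_+}(u-w)^2r\,dm\Big),\\
[X,X]&=\int\big(|\phi|^2+|\psi|^2+2\gamma\Re\phi\bar\psi\big)\,dm .
\end{align*}
The operator $\cG_\gamma$ maps into $C^{1,1/2}$, so it is compact on $\cX$. By
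Fubini's theorem it is symmetric for $[\cdot,\cdot]$.

\begin{prop}\label{reduction}
Let $0<\kappa<2\pi$, $\gamma=\cos\frac\kappa2$ and $\sigma=\sin\frac\kappa2$.
There is an injective linear map $\cT:H^3_\kappa\to\cX$ with
\[
\langle\cL v,v\rangle=2[\cT v,\cT v],\qquad
\cT(\partial_x\cL)^{-1}=(i\sigma)^{-1}\cG_\gamma\cT .
\]
It maps the solutions of \eqref{evp} with $\mu=i\sigma\zeta$ onto the solutions
of
\begin{equation}\label{fix}
X=\zeta\cG_\gamma X .
\end{equation}
\end{prop}

\begin{proof}
Put $y[v]=u_xv_x-u_{xx}v=u_x^2(v/u_x)_x$. Since $\cL u_x=0$, we have
$y[v]_x=-u_x\cL v$. Define $y^\pm[v](u(x))=y[v](\pm x)$ for $0\le x\le T/2$.
These are Lipschitz functions of $u$, with $y^+=y^-$ at $u_-$ and
$y^+=e^{i\kappa}y^-$ at $u_+$. So the relations
\[
y^\pm[v]=\psi+e^{\pm i\kappa/2}\phi
\]
define an element $\cT v=(\phi,\psi)$ of $\cX$. If $\cT v=0$, then $v$ is a
multiple of the periodic function $u_x$, so $v=0$. To obtain the energy,
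integrate
\[
(y\bar v/u_x)_x=|y|^2/u_x^2-\bar v\,\cL v
\]
over the two half periods. At each turning point the singular boundary terms are
those discarded in the finite part, and the constant terms from the two sides
cancel.

Now let $g=\partial_x\cL v\in H^3_\kappa$. The first three $u$-derivatives of
$y^\pm[v]$ are $-\cL v$, $-g/u_x$ and $\mp R^{-3/2}y^\pm[g]$. Therefore
\begin{equation}\label{quad}
y^\pm[v]\pm\frac12\int_{u_-}^u(u-w)^2y^\pm[g]\,dm
\end{equation}
is a quadratic polynomial in $u$. Near $u_-$ we have
\[
g/u_x=\pm g(0)\big(R'(u_-)(u-u_-)\big)^{-1/2}+g_x(0)/u_{xx}(0)+o(1),
\]
while the expansion of $\int_{u_-}^uy^\pm[g]\,dm$ has no constant term. So the
value and first two derivatives of \eqref{quad} at $u_-$ are
\begin{equation}\label{data}
y[v](0),\qquad-\cL v(0),\qquad-g_x(0)/u_{xx}(0),
\end{equation}
for both signs. Subtracting the two polynomials \eqref{quad} gives the first
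component of $i\sigma\cT v=\cG_\gamma\cT g$. The same argument at $u_+$, applied
to $e^{\mp i\kappa/2}y^\pm$, gives the second.

Conversely, let $X\neq0$ solve \eqref{fix}, and put $\mu=i\sigma\zeta$ and
$y^\pm=\psi+e^{\pm i\kappa/2}\phi$. Then
\[
y^\pm\pm\frac\mu2\int_{u_-}^u(u-w)^2y^\pm\,dm
=-\frac\zeta2\int_{u_-}^{u_+}(u-w)^2r\,dm=:q(u).
\]
These Volterra equations have unique Lipschitz solutions, by contraction near
$u_-$. For $g=\mu v$, the numbers \eqref{data} are an invertible linear function
of the Cauchy data of $v$ at $0$. Choose the solution of $\partial_x\cL v=\mu v$
for which \eqref{quad} equals $q$. Then $y^\pm[v]=y^\pm$. The second component of
\eqref{fix} says that $e^{\mp i\kappa/2}y^\pm$ have the same polynomial at $u_+$.
Hence the Cauchy data of $v$ at $T/2$ are $e^{i\kappa}$ times those at $-T/2$.
\end{proof}

Since $\cG_\gamma$ and $[\cdot,\cdot]$ are real, we conclude that
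\begin{equation}\label{nu}
\nu(\kappa)\ge1\iff
\text{\eqref{fix} has a real solution $X\ne0$ with $\zeta>0$ and $[X,X]\le0$.}
\end{equation}

\subsection{A Projective Change of Variables}

For $\ell>0$ put $s=\ell(u-u_-)/(u_+-u)\in(0,\infty)$. Divide $\phi$ and $\psi$
by $(u_+-u)^2$, and multiply $dm$ by $(u_+-u)^4/(\ell(u_+-u_-))^2$. This takes
quadratic polynomials to quadratic polynomials, preserves the form of
$\cG_\gamma$, and multiplies $[\cdot,\cdot]$ by a positive constant. We keep the
same notation. Now $dm=m(s)\,ds$, where $m$ is continuous and positive and
behaves like $s^{-3/2}$ at $0$ and like $s^{-9/2}$ at $\infty$. An integrand
\emph{vanishes at the ends} if it is $O(s)$ at $0$ and $O(s^3)$ at $\infty$.
Inequalities can be integrated when the difference of the two sides vanishes at
the ends. The \emph{reflection} $g(s)\mapsto s^2g(1/s)$, combined with the
exchange of $\phi$ and $\psi$, gives a problem of the same kind.

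Equation \eqref{fix} reads
\begin{equation}\label{sys}
\phi(s)=-\frac\zeta2\int_0^s(s-t)^2p\,dm,\qquad
\psi(s)=-\frac\zeta2\int_s^\infty(t-s)^2r\,dm .
\end{equation}
It implies
\begin{equation}\label{ode}
\begin{aligned}
\phi'''&=-\zeta mp,& p'''&=\zeta(1-\gamma^2)m\phi,\\
\psi'''&=\zeta mr,& r'''&=-\zeta(1-\gamma^2)m\psi ,
\end{aligned}
\end{equation}
so a solution that vanishes on an interval vanishes identically. For $X\in\cX$
set $b_0=\psi(0)$ and $b_\infty=\lim_{s\to\infty}\phi(s)/s^2$. For a solution,
\begin{equation}\label{b}
b_\infty=-\frac\zeta2\int p\,dm,\qquad b_0=-\frac\zeta2\int t^2r\,dm ,
\end{equation}
and therefore
\begin{equation}\label{green}
\begin{aligned}
\phi(s)&=b_\infty s^2+\frac\zeta2\int\big(s^2-(s-t)_+^2\big)p\,dm,\\
\psi(s)&=b_0+\frac\zeta2\int\big(t^2-(t-s)_+^2\big)r\,dm .
\end{aligned}
\end{equation}
The integrals in \eqref{green} are ordinary integrals with positive kernels. The
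finite part of $\int_0^s(s-t)^2t^{-3/2}dt$ is $-\frac{16}3s^{3/2}$. Hence there
are constants $C_0,C_\infty>0$ such that
\begin{equation}\label{ends}
\begin{aligned}
\phi&=C_0\zeta b_0s^{3/2}+O(s^{5/2})&&(s\to0),\\
\psi&=C_\infty\zeta b_\infty s^{1/2}+O(s^{-1/2})&&(s\to\infty),
\end{aligned}
\end{equation}
uniformly for bounded $X,\zeta,\gamma$. Also, with $d=\zeta\int tp\,dm$,
\begin{equation}\label{infty}
\phi''\to2b_\infty,\qquad\phi'-2b_\infty s\to d,\qquad\psi',\psi''\to0
\qquad(s\to\infty).
\end{equation}

\subsection{Moments and the Action}

In the original variable, differentiating $K$ twice shows that its Hessian in
$(E,a,c)$ is $-2$ times the Gram matrix of $1,u,u^2/2$ with respect to $dm$.
Substituting in the definitions of $I$ and $J$ gives
\[
I=\frac12\iint(u-w)^4\,dm\,dm,\qquad
J=\frac16\iiint\prod_{i<j}(w_i-w_j)^2\,dm\,dm\,dm .
\]
Both expressions are unchanged by the passage to $s$. So, with
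$m_j=\int s^j\,dm$,
\[
I=m_0m_4-4m_1m_3+3m_2^2,\qquad J=\det(m_{i+j})_{0\le i,j\le2}.
\]
The moments $m_1,m_2,m_3$ are ordinary integrals. They are positive, and
$m_1m_3>m_2^2$. Let $\fh(q)=\int q^2\,dm$ for real polynomials $q$ of degree at
most two. Condition \eqref{S} says that $\fh$ has exactly one positive square.

\begin{lem}\label{moments}
\begin{enumerate}
\item[(a)] If \eqref{S} holds, then $\ell$ can be chosen so that
\begin{equation}\label{A}
\int(A+Bs)^2(1-s)^2\,dm\le0\qquad\text{for all }A,B\in\RM .
\end{equation}
\item[(b)] If $I>0$, then $m_0m_4>m_2^2$. In this case either $m_0,m_4<0$,
\eqref{S} holds and $J>0$; or $m_0,m_4>0$, \eqref{S} fails and $T_E<0$.
\item[(c)] $I$ and $J$ do not vanish together.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\fh(s)>0$. The $\fh$-orthogonal complement of $s$ is spanned by
$q_a=1-m_1s/m_2$ and $q_b=s^2-m_3s/m_2$, and $\fh\le0$ there by \eqref{S}. Since
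$\fh(q_a,q_b)=m_2-m_1m_3/m_2<0$, both $\fh(q_a)$ and $\fh(q_b)$ are negative.
Choose $\eta\ge0$ so that $\tilde\fh(q)=\fh(q)+\eta q(0)^2$ is singular. Its
kernel contains $q_*=q_a-\beta q_b$ for some $\beta>0$. We may factor
$q_*=(1+\beta s_*s)l$, where $l=1-s/s_*$ and $s_*>0$. Then
\[
0=\tilde\fh(q_*,l)=\tilde\fh(l)+\beta s_*\int sl^2\,dm ,
\]
so $\tilde\fh(l)<0$. Thus $\fh\le\tilde\fh\le0$ on the span of $q_*$ and $l$,
which consists of all $q$ with $q(s_*)=0$. Rescale so that $s_*=1$.

(b) We have $m_0m_4>4m_1m_3-3m_2^2>m_2^2$, so $\fh$ is definite on the span of
$1$ and $s^2$. If it is negative there, then $\fh$ has one positive and two
negative squares. If it is positive there, then \eqref{S} fails and every $m_j$
is positive. In that case $T_E$, which is a negative multiple of
$\int(\ell+s)^4dm$, is negative.

(c) $I$ and $J$ are the classical invariants of the binary quartic
$\sum_j\binom4jm_jx^jy^{4-j}$. If both vanish, it has a triple root, so all its
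roots are real. Newton's inequality then gives $m_2^2\ge m_1m_3$, which is false.
\end{proof}

\section{Eigenfunctions of Nonpositive Energy}

In this section $\zeta>0$, $\gamma>-1$, and solutions of \eqref{sys} are real.
We call a solution \emph{positive} if $b_0,b_\infty>0$ and $\phi,\psi>0$ on
$(0,\infty)$.

\subsection{Absence of Nodes}

\begin{lem}\label{max}
Let $X\ne0$ be a solution.
\begin{enumerate}
\item[(a)] If $\gamma\le0$, $\phi\ge0$ and $b_0\ge0$, then $\psi>0$ on
$[0,\infty)$.
\item[(b)] If $\phi,\psi\ge0$, then $X$ is positive.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $p'''\ge0$ and $p''\to2\gamma b_\infty\le0$, so $p$ is concave. Since
$p(0)=b_0\ge0$, there is $z\in[0,\infty]$ with $p>0$ on $(0,z)$ and $p\le0$ on
$(z,\infty)$. On $(0,z)$ we have $\psi\ge p>0$.

Suppose $z<\infty$. On $(z,\infty)$ the function $r=(1-\gamma^2)\phi+\gamma p$
is nonnegative. It is not identically zero there, since otherwise $X$ would
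vanish there by \eqref{ode}. Hence $\psi'(s)=\zeta\int_s^\infty(t-s)r\,dm$ is
nonnegative for $s\ge z$ and positive at $z$. This excludes $z=0$, because
$p'(0)=\psi'(0)$. It then forces $\psi(z)>0$, so $\psi>0$ on $[z,\infty)$.

Finally, if $b_0=0$, then the first integral in \eqref{sys} is an ordinary
integral, and $\phi<0$ on $(0,z)$. So $b_0>0$.

(b) For $\gamma\le0$ use (a) and its reflection. For $\gamma>0$ we have
$p,r\ge0$. If $b_0=0$, then the first integral in \eqref{b} is an ordinary
integral, and $b_\infty\ge0$ forces $p=0$ and hence $X=0$. So $b_0>0$, and by
reflection $b_\infty>0$. Now apply \eqref{green}.
\end{proof}

\begin{prop}\label{nodal}
Assume \eqref{A} and $|\gamma|<1$. If $X\ne0$ is a solution with $[X,X]\le0$,
then $X$ or $-X$ is positive.
\end{prop}

\begin{proof}
\emph{Step 1: a test function.} Let
\[
Z=\big(|b_\infty|\,s|1-s|\sgn r,\ |b_0|\,|1-s|\sgn p\big).
\]
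Its jumps in the interior do not affect the finite parts. The integrand of
$[X-Z,X-Z]$ is nonnegative and vanishes at the ends. Also $X\ne Z$, because by
\eqref{ode} $\phi$ is not quadratic on any interval where $p\ne0$. Thus
$[X-Z,X-Z]>0$. By \eqref{A},
\[
[Z,Z]\le\int(|b_0|+|b_\infty|s)^2(1-s)^2\,dm\le0 .
\]
It follows that
\[
0\ge[X,X]>2[X,Z]=2|b_0|\int|p|\,|1-s|\,dm+2|b_\infty|\int|r|\,s|1-s|\,dm .
\]
After a reflection and a change of sign, neither of which affects \eqref{A}, we
may assume that $b_0>0$ and $\int|p|\,|1-s|\,dm<0$. Consequently
\begin{equation}\label{test}
\int ph\,dm<0\quad\text{whenever $|h(s)|\le|1-s|$ and $h(s)=1+O(s)$ at $0$.}
\end{equation}

\emph{Step 2: consequences for $\phi$.} For $t\le1$ use $h=(1-s/t)_+^2$ and
$h=(1-s/t)_+$ in \eqref{test}. For $t>1$ use $h=(1-s)\mathbf 1_{\{s<t\}}$ and
$h=(1-s)(1-s/t)_+$. Use also $h=1-s$. By \eqref{sys} and \eqref{b} we obtain
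\begin{gather}
\phi>0\quad\text{and}\quad\phi'>0\quad\text{on }(0,1],\label{c1}\\
\phi'>(s-1)\phi''\quad\text{and}\quad2\phi>(s-1)\phi'\quad\text{on }(1,\infty),
\label{c2}\\
2b_\infty+d>0 .\label{c3}
\end{gather}
The second inequality in \eqref{c2} says that $\phi/(s-1)^2$ is strictly
decreasing, so
\begin{equation}\label{c4}
\phi>b_\infty(s-1)^2\quad\text{on }(1,\infty).
\end{equation}

\emph{Step 3: $b_\infty>0$.} Suppose that $b_\infty\le0$. Then $\psi<0$ near
$\infty$. For $b_\infty<0$ this follows from \eqref{ends}. For $b_\infty=0$ it
follows from \eqref{sys}, since then $r\sim ds$ with $d>0$ by \eqref{infty} and
\eqref{c3}. As $\psi(0)>0$, the function $\psi$ has a last zero $z>0$.

Put $g=r-b_\infty(s-1)^2$. On $(z,\infty)$ we have $g'''>0$ by \eqref{ode}. At
infinity, $g''\to0$ and $g'\to2b_\infty+d>0$. Hence $g''<0$ and $g'>0$ on
$(z,\infty)$. Moreover $g(z)=\phi(z)-b_\infty(z-1)^2>0$ by \eqref{c1} and
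\eqref{c4}. So $g>0$ on $(z,\infty)$, and
\begin{align*}
0=-\frac2\zeta\psi(z)=\int(s-z)_+^2r\,dm
&>b_\infty\int(s-z)_+^2(s-1)^2\,dm\\
&\ge b_\infty\int s^2(s-1)^2\,dm\ge0 ,
\end{align*}
where the last step is \eqref{A}. This contradiction shows that $b_\infty>0$. By
\eqref{c1} and \eqref{c4}, $\phi>0$ on $(0,\infty)$.

\emph{Step 4: $\psi>0$.} For $\gamma\le0$ this is Lemma \ref{max}(a). Let
$0<\gamma<1$, and suppose that $\psi$ has a zero. We show that $[X,X]>0$.

By \eqref{ends}, $\psi>0$ near $\infty$. Let $z$ be its last zero. On
$(z,\infty)$ both $p$ and $r$ are positive, so
\[
\phi''(z)=2b_\infty+\zeta\int_z^\infty p\,dm>0,\qquad\psi'(z)>0,\qquad
\psi''(z)<0 .
\]
Then $\phi'(z)>0$ by \eqref{c1} or \eqref{c2}. Therefore
$W=\phi''\psi-\phi'\psi'+\phi\psi''$ is negative at $z$. On the other hand,
\eqref{sys} and Fubini's theorem give
\[
W(z)=\frac{\zeta^2}2\iint_{s<z<t}(t-s)^2p(s)r(t)\,dm\,dm
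=\zeta\int_0^z(\phi r-\psi p)\,dm ,
\]
and also $\int(\phi r-\psi p)\,dm=0$. Since $\phi r-\psi p=\phi^2-\psi^2$,
\begin{equation}\label{pos}
\int\phi^2dm=\int\psi^2dm
=\int_0^z\phi^2dm+\int_z^\infty\psi^2dm-\frac{W(z)}\zeta>0 .
\end{equation}

Next put $r_j=\int t^jr\,dm$ and $q(s)=-\frac\zeta2(r_2-2r_1s+r_0s^2)$. From
\eqref{sys},
\[
p(s)=q(s)+\frac\zeta2(1-\gamma^2)\int_0^s(s-t)^2\phi\,dm\ge q(s).
\]
Since $\psi(0)>\psi(z)$, the derivative $\psi'(s)=\zeta\int_s^\infty(t-s)r\,dm$
is negative somewhere. Hence $r=(1-\gamma^2)\phi+\gamma p$ is negative
somewhere, and at such a point $q\le p<0$. As $q(0)=b_0>0$, the polynomial $q$
changes sign, so $r_1^2>r_0r_2$. Thus
\[
\int\psi r\,dm=-\frac\zeta4\iint(t-s)^2r(s)r(t)\,dm\,dm
=\frac\zeta2(r_1^2-r_0r_2)>0 .
\]
Together with \eqref{pos} this gives
\[
[X,X]=2(1-\gamma^2)\int\psi^2dm+2\gamma\int\psi r\,dm>0 ,
\]
contrary to the hypothesis.
\end{proof}

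\subsection{Continuation of Positive Solutions}

\begin{prop}\label{cont}
Suppose that there is a positive solution for some $\zeta_0>0$ and
$\gamma_0>-1$. Then for every $\gamma\in(-1,\gamma_0)$ there are $\zeta>0$ and a
positive solution with $[X,X]\le0$.
\end{prop}

\begin{proof}
By \eqref{ends}, a solution that is close in $\cX$ to a positive solution, with
nearby parameters, is positive. By Lemma \ref{max}(b), a nonzero limit of
positive solutions is positive as long as the limiting parameters satisfy
$\zeta>0$ and $\gamma>-1$.

Let $X$ be a positive solution. It spans the kernel of $1-\zeta\cG_\gamma$.
Indeed, if $\tilde X$ were an independent solution, the set of $t$ for which
$X+t\tilde X$ is positive would be open and closed, hence all of $\RM$, which is
impossible. So the range of $1-\zeta\cG_\gamma$ has codimension one. It is
annihilated by $[\cdot,X]$.

Write $\cG_\gamma=\cG_0+\gamma\cG'$. Fubini's theorem and \eqref{sys} give
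\[
[\cG'X,X]=\frac2\zeta\int\phi\psi\,dm>0 ,
\]
where the integral is an ordinary one. Thus $\cG'X$ is transversal to the range.
By the implicit function theorem, the nearby normalized solutions form an
analytic curve $\zeta\mapsto X(\zeta)$ with $\gamma=\Gamma(\zeta)$.
Differentiating \eqref{fix} along this curve and pairing with $X$ yields
\begin{equation}\label{slope}
[X,X]=-2\zeta\,\Gamma'(\zeta)\int\phi\psi\,dm .
\end{equation}

Continue the curve through $(\zeta_0,\gamma_0)$ to a maximal interval
$(\zeta_1,\zeta_0]$ on which $\zeta>0$ and $\Gamma>-1$. The product $\zeta\Gamma$
is bounded there. Indeed, if $\gamma\ge0$, then \eqref{green} gives
$\psi\ge\frac12\gamma\zeta\int_1^2\psi\,dm$ on $[1,2]$, whence
$\gamma\zeta\le2/\int_1^2dm$.

Take any sequence $\zeta_n\downarrow\zeta_1$ with
$\zeta_n\Gamma(\zeta_n)\to\eta$. By compactness, a subsequence of the solutions
of norm one converges to a nonzero solution of $X=\zeta_1\cG_0X+\eta\cG'X$. The
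operator $\cG'$ acts on each component as a Volterra operator and has no nonzero
eigenvalue, so $\zeta_1>0$. If $\eta/\zeta_1>-1$, then the limit is positive and
the curve extends past $\zeta_1$, contradicting maximality. Hence
$\Gamma(\zeta)\to-1$ as $\zeta\downarrow\zeta_1$.

Given $\gamma\in(-1,\gamma_0)$, let $\zeta$ be the smallest point with
$\Gamma(\zeta)=\gamma$. There $\Gamma'\ge0$, and \eqref{slope} completes the
proof.
\end{proof}

\section{Global Structure of the Unstable Spectrum}

We first locate the eigenvalues of the subspace $\cN$ of Lemma \ref{index} when
$I>0$.

\begin{lem}\label{split}
Assume \eqref{S} and $I>0$, and let $\delta=\sqrt{m_0m_4}-m_2>0$. For
$0<\kappa<2\pi$, one eigenvalue of $\cN$ has $\Im\mu>0$ and the other has
$\Im\mu<0$. Both satisfy $|\mu|\le4\delta^{-1}\sin\frac\kappa2$. There are no
unstable eigenvalues for $\kappa=0$.
\end{lem}

\begin{proof}
By Lemma \ref{moments}(b), $m_0,m_4<0$. For complex $X\in\cX$ put
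$b(X)=(b_0,b_\infty)^t$ and $Z=(b_\infty s^2,b_0)$. Then $[X-Z,X-Z]\ge0$, with
equality only if $X=Z$. The quantity
\[
[Z,Z]=m_0|b_0|^2+m_4|b_\infty|^2+2\gamma m_2\Re b_0\bar b_\infty
\]
is negative definite in $b$ and is at most $-2\delta|b_0b_\infty|$. By the
definition of $\cG_\gamma$,
\[
[X,Z]=-2\,b(X)^*\Sigma\,b(\cG_\gamma X),\qquad
\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Hence, if $X\ne0$ and $[X,X]\le0$, then $b(X)\ne0$ and
\begin{equation}\label{lyap}
4\Re\,b(X)^*\Sigma\,b(\cG_\gamma X)\ge-[Z,Z]>0 .
\end{equation}
So $b$ gives coordinates on $\cT\cN$, in which the matrix $B$ of $\cG_\gamma$
satisfies $\Sigma B+B^*\Sigma>0$. By the inertia theorem \cite{OS}, $B$ has as
many eigenvalues in each open half plane $\pm\Re z>0$ as $\Sigma$ does, namely
one. These eigenvalues are $z=i\sin(\kappa/2)/\mu$, and $\Re z$ has the sign of
$\Im\mu$.

For an eigenvector, \eqref{lyap} gives $b_0b_\infty\neq0$ and
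$8\Re z\,\Re(b_0\bar b_\infty)\ge2\delta|b_0b_\infty|$. Thus $|z|\ge\delta/4$.
An unstable eigenvalue at $\kappa=0$ would persist for small $\kappa>0$ and
violate this bound.
\end{proof}

\begin{thm}\label{main}
Let $f\in C^2(\RM)$, and let $u$ be a periodic wave satisfying \eqref{S}. Then
there is $\kappa_*\in[0,2\pi]$ such that, for every $\kappa\in(0,2\pi)$,
\[
\nu(\kappa)=\mathbf 1_{\{\kappa\ge\kappa_*\}},\qquad
N(\kappa)=\mathbf 1_{\{\kappa<\kappa_*\}}+\mathbf 1_{\{2\pi-\kappa<\kappa_*\}} .
\]
Moreover $\kappa_*>0$ if and only if $\Delta<0$, and $\kappa_*>\pi$ if $I\le0$.
\end{thm}

\begin{proof}
Normalize $s$ so that \eqref{A} holds. First, $\nu\le1$. For if $\nu(\kappa)=2$,
then $N(\kappa)=0$ by Lemma \ref{index}, so $I>0$ by Lemma \ref{Ineg}. But then
both eigenvalues of $\cN$ have $\Im\mu>0$, contradicting Lemma \ref{split}.

Suppose that $\nu(\kappa)=1$. By \eqref{nu} and Proposition \ref{nodal} there is
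a positive solution with $\gamma=\cos\frac\kappa2$. By Proposition \ref{cont} and
\eqref{nu}, $\nu(\kappa')=1$ for all $\kappa'\in(\kappa,2\pi)$. The set where
$\nu=1$ is closed in $(0,2\pi)$, by the last part of Lemma \ref{index} and the
fact that $0$ is not an eigenvalue. This proves the formula for $\nu$, and Lemma
\ref{index} gives the formula for $N$.

If $I\le0$, then $N(\pi)>0$ by Lemma \ref{Ineg}, so $\kappa_*>\pi$. In this case
$\Delta<0$ by Lemma \ref{moments}(c). If $I>0$, then $J>0$ by Lemma
\ref{moments}(b), and $\Delta<0$ implies $\kappa_*>0$ by the result of \cite{BJ}
quoted above.

It remains to treat the case $I,J>0$ and $\Delta\ge0$. For $q=q_0+q_1s+q_2s^2$
consider the quadratic form
\[
\mathfrak b(q)=\zeta\fh(q)+4q_0q_2-q_1^2 .
\]
Its matrix has determinant $4-I\zeta^2+J\zeta^3$. This is positive at $\zeta=0$
and nonpositive at $\zeta=2I/(3J)$. Fix a positive zero $\zeta$.

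The form $\mathfrak b$ is negative definite on the plane $q(1)=0$. Indeed, on
this plane $\fh\le0$ and $4q_0q_2-q_1^2=-q'(1)^2$, while
\[
\fh\big((1-s)^2\big)=\fh(1-s)+\fh\big(s(1-s)\big)-2\int s(1-s)^2\,dm<0 .
\]
So $0$ is the largest eigenvalue of the matrix of $\mathfrak b$. Its off-diagonal
entries are positive, and the Perron--Frobenius theorem gives a null vector $q$
with positive coefficients. The equations for a null vector say that
$q(s)=-\frac\zeta2\int(s-t)^2q(t)\,dm$. Hence
\[
\phi(s)=-\frac\zeta2\int_0^s(s-t)^2q\,dm,\qquad\psi=q-\phi
\]
solve \eqref{sys} with $\gamma=1$, $p=r=q$, $b_0=q_0$ and $b_\infty=q_2$. This
solution is positive by \eqref{green}. Proposition \ref{cont} now gives $\nu=1$
on all of $(0,2\pi)$, so $\kappa_*=0$.
\end{proof}

The count determines the shape of the spectrum when $I>0$. By Theorem
\ref{main}, this includes every wave satisfying \eqref{S} that has a stable
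nonzero exponent.

\begin{thm}\label{eight}
Assume \eqref{S}, $I>0$ and $\Delta<0$. Then $0<\kappa_*<2\pi$, and there is an
analytic arc of simple eigenvalues
\[
\mu:(0,\kappa_*)\to\{\Re\mu>0,\ \Im\mu>0\},\qquad
\mu(0^+)=0,\qquad\mu(\kappa_*^-)=i\omega_*,
\]
with $\omega_*>0$, such that on $L^2(\RM)$
\[
\spec(\partial_x\cL)=i\RM\ \cup\
\big\{\pm\mu(\kappa),\ \pm\overline{\mu(\kappa)}\ :\ 0<\kappa<\kappa_*\big\}.
\]
\end{thm}

\begin{proof}
Let $\mu(\kappa)$ be the eigenvalue of $\cN$ with positive imaginary part, given
by Lemma \ref{split}. For $\kappa\ge\kappa_*$ it is imaginary, since
$\nu(\kappa)=1$. For $\kappa<\kappa_*$ it is unstable, since $\nu(\kappa)=0$. It
is then algebraically simple, and therefore analytic in $\kappa$. By Lemma
\ref{split} there are no other unstable eigenvalues with $\Im\mu\ge0$, and
$\mu(0^+)=0$. The symmetries give the formula for the spectrum.

If $\kappa_*=2\pi$, then for small $\kappa$ there would be two unstable
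eigenvalues tending to $0$, together with their two mirror images. This is
impossible, since $D(\mu,1)=-2J\mu^3+O(\mu^4)$ and $J\ne0$. So $\kappa_*<2\pi$.
Finally $\mu(\kappa_*^-)=\mu(\kappa_*)=:i\omega_*$ by the last part of Lemma
\ref{index}.
\end{proof}

\begin{corr}\label{sub}
Suppose that $T_E\ge0$ or that \eqref{S} holds. Then there is
$\kappa_*\in[0,2\pi]$, positive exactly when $\Delta<0$, with the following
properties.
\begin{enumerate}
\item[(a)] An exponent with $0<|\kappa|\le\pi$ is unstable if and only if
$|\kappa|<\kappa_*$.
\item[(b)] For an integer $n\ge2$, the wave is spectrally stable under
$nT$-periodic perturbations if and only if $n\kappa_*\le2\pi$.
\end{enumerate}
\end{corr}

\begin{proof}
If $T_E\ge0$ and \eqref{S} fails, then $I\le0$ and $\Delta<0$ by Lemma
\ref{moments}. By Lemma \ref{Ineg} we may take $\kappa_*=2\pi$.

If \eqref{S} holds, then (a) follows from Theorem \ref{main}. The exponents of
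$nT$-periodic perturbations are the multiples of $2\pi/n$. The nonzero ones are
all stable exactly when $2\pi/n\ge\kappa_*$. In that case $\kappa_*\le\pi$, so
$I>0$, and $\kappa=0$ is stable by Lemma \ref{split}.
\end{proof}

\section{Failure of the Threshold for General Waves}

\begin{thm}\label{example}
There are a polynomial $f$ and a periodic wave of \eqref{gkdv} with $\Delta>0$
such that
\[
N\big(2\arccos\tfrac45\big)=0\qquad\text{and}\qquad N(\pi)=2 .
\]
In particular, the hypothesis of Corollary \ref{sub} cannot be removed.
\end{thm}

\begin{proof}
\emph{Step 1: a discrete string.} Let $\varepsilon=1/100$, let $\rho$ be large,
and replace $dm$ by the functional
\[
g\mapsto-\frac12g(0)+g(1)+\frac{\varepsilon}{\rho^2}g(\rho)
-\frac{\varepsilon\rho^2}2\lim_{s\to\infty}\frac{g(s)}{s^4}.
\]
Here $I\sim\varepsilon\rho^2/4$ and $J=O(\rho^2)$, so $\Delta>0$ for large
$\rho$. The operator $\cG_\gamma$ factors through the six values
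\[
b_0,\qquad\beta=\rho b_\infty,\qquad(\phi_1,\psi_1)=X(1),\qquad
(\phi_2,\psi_2)=X(\rho)/\rho .
\]
Put $x=\zeta/2$, $p_j=\psi_j+\gamma\phi_j$ and $r_j=\phi_j+\gamma\psi_j$. After
constant row operations, \eqref{fix} becomes
\begin{align*}
\phi_1&=xb_0/2,&\psi_2&=\varepsilon x\beta/2,\\
\beta/\rho&=x(b_0/2-p_1-\varepsilon p_2/\rho),&
b_0/\rho&=x(\varepsilon\beta/2-\varepsilon r_2-r_1/\rho),\\
\phi_2&=\beta+\varepsilon xp_2+(2-\rho^{-1})xp_1,&
\psi_1&=b_0+xr_1+(2-\rho^{-1})\varepsilon xr_2 .
\end{align*}
In the limit $\rho\to\infty$, with $x\ne0$, this gives $b_0=2p_1$, $\beta=2r_2$,
$\phi_1=xp_1$, $\psi_2=\varepsilon xr_2$, and
\[
e(x)p_1+2\varepsilon xr_2=0,\qquad e(\varepsilon x)r_2+2xp_1=0,\qquad
e(x)=1+2\gamma x+(1-\gamma^2)x^2 .
\]
The limiting determinant is a nonzero multiple of $x^2G(x)$, where
$G(x)=e(x)e(\varepsilon x)-4\varepsilon x^2$. The limiting energy of a real
solution is
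\begin{equation}\label{energy}
\big((1-\gamma^2)x^2-1\big)p_1^2
+\varepsilon\big((1-\gamma^2)\varepsilon^2x^2-1\big)r_2^2 .
\end{equation}

For $\gamma=0$ we have
$G=\varepsilon^2x^4+(1-4\varepsilon+\varepsilon^2)x^2+1$, which has four simple
nonreal roots.

For $\gamma=-4/5$ we have $e(x)=1-1.6x+0.36x^2$. The signs of $G$ at
$0,1,10,100,\infty$ are $+,-,+,-,+$, so $G$ has four simple positive roots. At
the root in $(0,1)$ both coefficients in \eqref{energy} are negative. At the root
in $(10,100)$ we have $e(x)\ge x^2/5$ and $p_1=-2\varepsilon xr_2/e(x)$. So
\eqref{energy} is at most $\varepsilon r_2^2(0.36+0.36-1)<0$.

Fix $\rho$ large. Then $\cG_0$ has four simple nonreal eigenvalues, and
$\cG_{-4/5}$ has two simple positive eigenvalues with eigenvectors of negative
energy.

\emph{Step 2: realization by a wave.} Return to the variable $u\in[0,1]$. The
functional consists of negative masses $-A$ and $-B$ at the endpoints and two
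positive masses inside. For Lipschitz $g$, the finite part of
$\frac12A\sqrt\eta\int_0^\eta u^{-3/2}g\,du$ is
$-Ag(0)+O(\eta)\|g\|_{\rm Lip}$.

Choose a smooth positive density on $(0,1)$ that equals
$\frac12A\sqrt\eta\,u^{-3/2}$ on $(0,\eta)$ and has the analogous form near $1$.
Let it have narrow bumps of the correct masses at the two interior points, and
total mass $o(1)$ elsewhere. As $\eta\to0$, its finite-part functional tends to
the discrete one in the norm dual to the Lipschitz norm. The density equals
$R^{-3/2}$, where $R/(u(1-u))$ is smooth and positive on $[0,1]$. By
approximating this quotient in $C^1$, we may take $R$ to be a polynomial. It is
the profile function for $f=-R'/2$ and $a=E=c=0$.

The kernel $(u-w)_+^2$ is $C^{1,1}$. Hence $\cG_\gamma$ converges in operator
norm on $\cX$, and $[\cdot,\cdot]$, $I$ and $J$ converge as well. The simple
eigenvalues of Step 1 persist, the real ones remain real, and their energies
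remain negative. By Proposition \ref{reduction} and Lemma \ref{index}, the wave
has $N(\pi)=2$. At the exponent with $\cos\frac\kappa2=-\frac45$ it has $\nu=2$,
and so $N=0$. The symmetry $N(\kappa)=N(2\pi-\kappa)$ completes the proof.
\end{proof}

\section{Concluding Remarks}

Lemmas \ref{Ineg} and \ref{moments}(b) divide all periodic waves into three
classes.
\begin{itemize}
\item If $I\le0$, every nonzero Floquet exponent is unstable.
\item If $I>0$ and \eqref{S} holds, the spectrum is the imaginary axis, together
with one figure eight when $\Delta<0$.
\item If $I>0$ and \eqref{S} fails, then $T_E<0$, and the unstable exponents need
not form an interval about zero.
\end{itemize}

Some points remain open. We have not found the exact value of
$N(\kappa)\in\{1,2\}$ when $I\le0$ and \eqref{S} fails, nor classified the
spectra in the third class. We also do not prove in general that the arc in
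Theorem \ref{eight} has no self-intersections. It has none if
$\kappa_*\le2\pi/3$: at a self-intersection all three Floquet multipliers would
be unimodular, with exponents in $(0,\kappa_*)$, and their product must be $1$.

\end{document}
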